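\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\g{\mathfrak g}
\def\bX{\overline X}
\def\bM{\overline M}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ingr}[thm]{Ingredient}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Finite transformation groups in finite volume]{Finite transformation groups of locally symmetric manifolds of finite volume:\\ the trichotomy and its range}
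\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an irreducible locally symmetric manifold of noncompact type, finite volume and dimension $n\ge3$. For closed oriented $M$ with $n\neq4$, Cappell, Lubotzky and Weinberger counted the conjugacy classes of maximal finite subgroups of $\Homeo^+(M)$. We drop both compactness and orientation, and count these classes in $\Homeo(M)$.
\begin{enumerate}
\item If $n\neq4$ and the rational rank is at most two, the number is $1$, $\aleph_0$ or $2^{\aleph_0}$, and we give the criterion for each value.
\item The bound on the rank is sharp. The criterion fails in every commensurability class of rational rank at least three.
\item In every rank and every dimension $n\ge3$, the number is uncountable exactly when a nontrivial isometry has a fixed set of positive dimension.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

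Rigidity theory suggests that the finite groups of homeomorphisms of a locally symmetric manifold should come from isometries. For closed irreducible manifolds of dimension at least three this is true up to isomorphism, by Mostow rigidity and a theorem of Borel \cite{Bo}. Borel asked whether these groups fall into finitely many conjugacy classes. Cappell, Lubotzky and Weinberger \cite[Theorem 1.5]{CLW} answered with a trichotomy, valid for orientation preserving actions on closed manifolds of dimension other than four. Our aim is to find out how far it extends among all manifolds of finite volume, with no condition on orientations.

Throughout, $X$ is a symmetric space of noncompact type and dimension $n\ge3$, with the metric given by the Killing form. The group $\Ga$ is a torsion free lattice in $\Isom(X)$ whose intersection with the identity component is irreducible, and $M=\Ga\backslash X$. By strong rigidity (Mostow, Prasad, Margulis), $\Aut(\Ga)$ is the normalizer $N(\Ga)$ in $\Isom(X)$, and $\Out(\Ga)=\Isom(M)$ is finite. We write $r$ for the \emph{rational rank} of $M$. It is $0$ if $M$ is closed, and $1$ if $M$ is noncompact of real rank one. In the remaining cases $\Ga$ is arithmetic and $r$ is its $\Q$-rank.

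\begin{definition}
For $G\le\Isom(M)$, the \emph{singular set} $S(G)$ consists of the points of $M$ with nontrivial stabilizer in $G$. Put $S_M=S(\Isom(M))$. Let $\nu(M)$ be the number of conjugacy classes of maximal finite subgroups of $\Homeo(M)$.
\end{definition}

A singular set is either finite, possibly empty, or of positive dimension (see \S3).

\begin{thm}[Trichotomy in finite volume]\label{main}
Suppose $r\le2$ and $n\neq4$. Then $\nu(M)$ is $1$, $\aleph_0$ or $2^{\aleph_0}$, as follows.
\begin{enumerate}[{\rm(a)}]
\item $\nu(M)=1$ if and only if $S_M$ is finite and one of the following holds: $n=3$; or $n\equiv0,1\pmod 4$; or no isometric involution has a fixed point. Every finite subgroup is then conjugate into $\Isom(M)$.
\item $\nu(M)=\aleph_0$ if and only if $S_M$ is finite, $n\ge6$, $n\equiv2,3\pmod4$, and some isometric involution has a fixed point.
\item $\nu(M)=2^{\aleph_0}$ if and only if $\dim S_M>0$.
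\end{enumerate}
For oriented $M$ the same holds with $\Homeo^+$ and $\Isom^+$ throughout.
\end{thm}

The theorem of \cite{CLW} is the last sentence with $r=0$. Theorem \ref{main} also covers, in dimensions other than four, all cusped manifolds of real rank one, Hilbert modular varieties, and the quotients by torsion free subgroups of finite index in $SL_3(\Z)$ or $Sp_4(\Z)$.

In \cite[\S1]{CLW} a version allowing reversal of orientation is announced for closed manifolds with $n\ge7$, and the lower dimensions other than four are left as an expectation. Theorem \ref{main} settles these. Dimension three departs from the pattern modulo $4$: it is rigid even when an involution has isolated fixed points.

Part (c) needs no restriction on rank or dimension.

\begin{thm}\label{dich}
For every $n\ge3$ and every $r$, we have $\nu(M)=2^{\aleph_0}$ if $\dim S_M>0$, and $\nu(M)\le\aleph_0$ otherwise.
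\end{thm}

Part (a), on the other hand, breaks down in rank three, in two ways.

\begin{thm}\label{high}
Suppose $r\ge3$.
\begin{enumerate}[{\rm(1)}]
\item $M$ has a finite cover $M_1$ such that $\Isom(M_1)$ acts freely, and yet $\nu(M_1)>1$. In fact some smooth free action of a cyclic group on $M_1$ is not topologically conjugate to an isometric action.
\item Let $g$ be an isometry of $M$ of order $m>1$ which has a fixed point, and suppose that $S(\langle g\rangle)$ is finite. If $m>2$ or $4\mid n$, then $g$ is homotopic to infinitely many pairwise nonconjugate homeomorphisms of order $m$. In particular $\nu(M)=\aleph_0$ if $S_M$ is finite and nonempty, and either $4\mid n$ or some stabilizer has order greater than two.
\end{enumerate}
\end{thm}

For an example of (2), take the principal congruence subgroup of level $3$ in $Sp_6(\Z)$ and an element of order $7$. Every such element has compact centralizer in $Sp_6(\R)$, so the fixed points are isolated.

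\begin{cor}
Let $n\ne4$. The conclusion of Theorem \ref{main} holds for all finite covers of $M$ if and only if $r\le2$.
\end{cor}

We prove these results one subgroup at a time. For $G\le\Isom(M)$, let $\A(G)$ be the set of actions $G\to\Homeo(M)$ inducing the inclusion $G\subset\Out(\Ga)$, up to conjugation by homeomorphisms homotopic to the identity.

\begin{thm}\label{actions}
Let $G\le\Isom(M)$.
\begin{enumerate}[{\rm(1)}]
\item If $\dim S(G)>0$, then $|\A(G)|=2^{\aleph_0}$.
\item If $S(G)$ is finite, then $\A(G)$ is at most countable.
\item Let $S(G)$ be finite, $r\le2$ and $n\ne4$. If $n\ge6$, $n\equiv2,3\pmod4$ and some involution in $G$ has a fixed point, then $\A(G)$ is infinite. Otherwise it has one element.
\end{enumerate}
\end{thm}

For closed $M$ with $n\ge5$, part (3) is due to Connolly, Davis and Khan \cite{CDK2}. We follow their reduction to surgery and use their algebraic computations. The additional difficulty in finite volume is that nothing is assumed about the action near infinity. A priori its fixed sets could run out the cusps, and it need not extend to a compactification. Sections 2 and 3 deal with this.

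The absence of homotopically trivial periodic maps in finite volume goes back to Avramidi \cite{Av}. We include a short proof for homeomorphisms, since it comes out of the same argument. The threshold $r=3$ and the use of the $\pi$-$\pi$ theorem above it come from the nonequivariant work of Block--Weinberger \cite{BW} and Chang--Weinberger \cite{CW}; for the rigid side see Farrell--Jones \cite{FJ}. Our wild actions use the methods of Bing \cite{Bi}, Alford \cite{Al}, Andrews--Curtis \cite{AC} and Rosen \cite{Ro}. The idea of telling actions apart by their wild sets is Bing's.

Two questions remain open. When $n=4$ and $S_M$ is finite we prove only countability, as \cite{CLW} does for closed manifolds. When $r\ge3$ and $S_M$ is finite, we do not determine $\nu(M)$ outside the cases in Theorem \ref{high}(2).

In \S2 we compare periodic homeomorphisms with isometries. Section 3 collects the ingredients for \S4, which proves Theorem \ref{actions} for $n\ge5$ and deduces Theorems \ref{main} and \ref{dich} from it. Dimensions four and three are treated in \S5 and \S6. Theorem \ref{high} is proved in \S7, and \S8 restates the results for lattices with torsion.

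\section{Periodic homeomorphisms}

Let $\bX$ be the Borel--Serre bordification \cite{BS}. It is $X$ itself if $r=0$, and in real rank one it is obtained by adding a horosphere at each parabolic point. It is a contractible manifold with boundary, on which $N(\Ga)$ acts properly and cocompactly. Put $\bM=\Ga\backslash\bX$.

Let $T$ be the rational Tits building. It is empty if $r=0$, and in real rank one we take it to be the discrete set of parabolic points. It has the homotopy type of a wedge of $(r-1)$-spheres, and there is an equivariant map $\partial\bX\to T$ which is a homotopy equivalence. If $\Ga$ preserves orientation, it is a duality group of dimension $d=n-r$ whose dualizing module is the Steinberg module $\widetilde H_{r-1}(T)$.

Call $\Ga$ \emph{small} if it lies in the identity component of $\Isom(X)$ and, when arithmetic, is neat. Every $\Ga$ has a small characteristic subgroup of finite index.

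\begin{prop}\label{smith}
Let $\tau$ be a homeomorphism of $X$ normalizing $\Ga$, and let $\tau_0$ be the isometry inducing the same automorphism of $\Ga$.
\begin{enumerate}[{\rm(1)}]
\item $\tau$ preserves orientation if and only if $\tau_0$ does.
\item If $\tau$ has prime order, then $\tau_0\ne1$.
\item If $\tau$ has prime order and $\tau_0$ has exactly one fixed point, then so has $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\Ga$ is small. Let $p$ be the order of $\tau$ in (2) and (3), and let $p=3$ in (1). We use sheaf cohomology with coefficients in $\F=\F_p$, and put $\St=\widetilde H_{r-1}(T;\F)$.

\medskip\noindent{\bf Step I.}
The exact sequence $0\to\St\to C_{r-1}(T)\to\dots\to C_0(T)\to\F\to0$ defines a class $e\in H^r(\Ga;\St)$. We claim that
\begin{equation}\label{vanish}
e\neq0\qquad\text{and}\qquad H^j(\Ga;\St)=0\quad\text{for }j<r.
\end{equation}
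By dimension shifting, both follow if $H^j(\Ga;C_i(T))=0$ for $0\le j\le i$. For $r=0$ there is nothing to prove. For $r=1$ this only says that the orbits of $\Ga$ in $T$ are infinite.

In general $C_i(T)$ is a finite sum of modules $\F[\Ga/\Ga_P]$. Here $\Ga_P=\Ga\cap P$, and $P$ is a rational parabolic subgroup whose unipotent radical $U$ has dimension at least $i+1$. By duality,
\[H^j(\Ga;\F[\Ga/\Ga_P])=H_{d-j}(\Ga_P;\St).\]
By the Solomon--Tits theorem, $\St$ is free over the group of rational points of the unipotent radical of any minimal rational parabolic. Hence it is free over $\Ga_U=\Ga\cap U$, and the last group equals $H_{d-j}(\Ga_P/\Ga_U;\St_{\Ga_U})$. The quotient $\Ga_P/\Ga_U$ is torsion free, and by \cite{BS} its cohomological dimension is
\[(n-i-1-\dim U)-(r-i-1)=d-\dim U.\]
So our group vanishes for $j<\dim U$, which proves \eqref{vanish}.

\medskip\noindent{\bf Step II.}
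We describe $e$ without using the boundary. Let $\Psi$ be the family of closed subsets of $X$ on which the projection to $M$ is proper. It is a paracompactifying family of supports, preserved by every homeomorphism normalizing $\Ga$. For a closed $\Ga$-invariant set $Z\subset X$ we have $H^*_\Psi(Z)=H^*(\Ga\backslash Z;\F\Ga)$. Consider the inclusion of Alexander--Spanier complexes
\begin{equation}\label{supports}
C_c^*(X)\longrightarrow C_\Psi^*(X).
\end{equation}
In the derived category of $\F\Ga$-modules, Poincar\'e duality on $\bM$ identifies it with $C_{n-*}(\bX)\to C_{n-*}(\bX,\partial\bX)$. Thus it is the morphism $\F[-n]\to\St[-d]$ given by $\pm e$.

The homeomorphism $\tau_0^{-1}\tau$ commutes with $\Ga$. It acts trivially on $H^d_\Psi(X)=H^d(\Ga;\F\Ga)$, and by its degree on $H^n_c(X)$. For $p=3$ we have $e\neq-e$, so the degree is $1$. This proves (1).

\medskip\noindent{\bf Step III.}
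Now let $\tau$ have order $p$ and fixed set $F$. By Smith theory \cite[II.19]{Br}, applied to $X\cong\R^n$ and to its one point compactification, $F$ is acyclic with coefficients in any $\F$-vector space, and $H^*_c(F)$ is one copy of $\F$ in some degree $k<n$.

Suppose $\tau_0=1$. Then $F$ is $\Ga$-invariant. Passing to a subgroup of finite index, we may assume that $\Ga$ acts trivially on $H^k_c(F)$. By acyclicity, the restriction $H^*_\Psi(X)\to H^*_\Psi(F)$ is an isomorphism, both sides being $H^*(\Ga;\F\Ga)$. So \eqref{supports} factors in the derived category through $C_c^*(F)\simeq\F[-k]$. The second factor is an element of $H^{k-d}(\Ga;\St)$, which is zero because $k-d<r$. Hence $e=0$, a contradiction. This proves (2).

\medskip\noindent{\bf Step IV.}
The group $\Lambda=\Ga\rtimes\Z/p$ acts on $X$ in two ways, through $\tau$ and through $\tau_0$, and \eqref{supports} is equivariant for both. Both actions are trivial on $H_c^n(X)=\F$.

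They also agree on $H^d_\Psi(X)=\St$. Indeed, $\St[-d]$ is the derived $\F\Ga$-dual of the perfect module $\F$, so the $\Ga$-endomorphisms of $\St$ are scalars. Hence $\tau=\lambda\tau_0$ on $\St$ with $\lambda^p=1$, that is, $\lambda=1$.

The two actions therefore turn \eqref{supports} into two classes in $H^r(\Lambda;\St)$ with the same restriction to $\Ga$. By \eqref{vanish} and the Hochschild--Serre spectral sequence, this restriction is injective. So the classes are equal.

Assume that $\tau_0$ has a single fixed point. Then no nontrivial element of $\Ga$ commutes with $\tau_0$, nor therefore with $\tau$. The sets $\gamma F$, $\gamma\in\Ga$, are thus the fixed sets of distinct elements of the properly discontinuous group $\Lambda$. A compact set meets only finitely many of them, so $F\in\Psi$.

Apply Tate hypercohomology of $\Z/p$ to \eqref{supports}. By the localization theorem, the result is $\widehat H^*(\Z/p)$ tensored with the natural map $H^*_c(F)\to H^*(F)$. For $\tau_0$ this is an isomorphism, so it is one for $\tau$. Since $F$ is connected and nonempty, it is compact. A compact fixed set of $\Z/p$ in a contractible manifold is a point \cite[Lemma 2.2]{CDK1}. This proves (3).
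\end{proof}

\begin{cor}\label{borel}
Every finite subgroup of $\Homeo(M)$ injects into $\Out(\Ga)=\Isom(M)$.
\end{cor}

\begin{proof}
An element of prime order $p$ in the kernel would have a lift $\tau$ centralizing $\Ga$. Then $\tau^p$ is central in $\Ga$, hence trivial. This contradicts Proposition \ref{smith}(2).
\end{proof}

\section{Some ingredients for the proof of Theorem \ref{main}}

The \emph{wild set} of an action is the closed set of points at which it is not locally linear. The first ingredient is used when the singular set has positive dimension.

\begin{ingr}\label{wild}
Let a finite group $J\neq1$ act orthogonally on $\R^n=E\times\R$, $n\ge3$, trivially on the factor $\R$ and freely off its fixed subspace $\Phi=\Phi_E\times\R\neq\R^n$. Let $K$ be the closure of a bounded open set $O\subset\R$. Then there is an action of $J$ on $\R^n$ which equals the given one outside a bounded set, and whose wild set is homeomorphic to $K$.
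\end{ingr}

We will use the following test. At a locally linear fixed point of a semifree action, there are arbitrarily small neighborhoods in which the complement of the fixed set has the homotopy type of a sphere. So a fixed point is wild if, in every sufficiently small neighborhood, that complement has a component with nonabelian fundamental group.

\begin{proof}[Proof for $n\ge4$]
(The case $n=3$ is in \S6.) Choose a narrow compact convex cone $D\subset E$ with vertex $0$ and nonempty interior $D^\circ$, such that $D-0$ misses $\Phi_E$ and the other translates of $D$. There is a Cantor set in $D^\circ\cong\R^{n-1}$ whose complement is not simply connected \cite{Bl}. Choose an arc $A_0$ through it, with one endpoint at $0$ and with $R=A_0-0\subset D^\circ$. Loops can be pushed off an arc, so $\pi=\pi_1(D^\circ-R)=\pi_1(D-A_0)$ is nontrivial.

Let $V$ be a connected open neighborhood of $R$ in $D^\circ$. \emph{The image of $\pi_1(V-R)$ in $\pi$ is nonabelian.} Indeed $H_c^*(R)=0$, so $H_1(V-R)\cong H_1(V)$ by duality. Hence the kernel of the surjection $\pi_1(V-R)\to\pi_1V$ lies in the commutator subgroup. By van Kampen's theorem its image normally generates $\pi$, so this image is nontrivial.

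Let $A=JA_0$, a finite tree. Choose a continuous function $\lambda:\R\to[0,1]$ which is positive exactly on $O$. Let $q:\R^n\to Q$ collapse each set $\lambda(t)A\times\{t\}$ to a point $z_t$. This decomposition is upper semicontinuous, and $J$ acts semifreely on $Q$.

The product of $\R$ with a Euclidean space modulo one cell-like set is a manifold (\cite{EM} for $\dim E=3$, and \cite[\S26]{D} for $\dim E\ge4$). After rescaling by $\lambda$, this shows that $q(E\times O)$ is a manifold. Let $B\subset E$ be an open ball about $0$ containing $A$. On $B\times O$ the map $q$ is a proper cell-like map between $n$-manifolds. By \cite{Si3} and \cite{Qu}, it can be approximated by homeomorphisms within any positive continuous error function. Take an error tending to zero at the frontier, and extend by $q$. We get a homeomorphism $\R^n\to Q$ equal to $q$ outside a bounded set, and we use it to transport the action.

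Away from $\{z_t:t\in K\}$, the $J$-space $Q$ is an open subset of the linear action. Let $t\in O$. Since $\partial D-0$ is a Euclidean space, Tietze's theorem gives a retraction of $E-A-\Phi_E$ onto $D-A_0$. Rescaling, projecting and retracting, we map the nonfixed part of $q(E\times O)$ to $D-A_0$. Every neighborhood of $z_t$ contains a set $\lambda(t)(V-R)\times\{t\}$, whose fundamental group has nonabelian image in $\pi$. So $z_t$ is wild, and the wild set is $\{z_t:t\in K\}\cong K$.
\end{proof}

For the rest of this section let $G\le\Isom(M)$ have a discrete singular set. Let $\De\le N(\Ga)$ be the preimage of $G$, and $S\subset X$ its singular set. Each nontrivial finite subgroup of $\De$ fixes exactly one point of $X$, and so has finite normalizer. The group $\De$ acts freely on $\partial\bX$. Otherwise a torsion element would normalize a proper parabolic subgroup, and so fix a point at infinity and a geodesic ray. By compactness of $\bM$, the set $S(G)$ is finite.

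Let $\De_1,\dots,\De_k$ be the stabilizers of representatives of the orbits in $S$. Delete small open balls about $S$ from $\bX$, call the result $\widetilde Y$, and put $Y=\De\backslash\widetilde Y$. This is a compact manifold with fundamental group $\De$. Its boundary is the disjoint union of
\[\partial_0Y=\coprod_i\De_i\backslash S^{n-1}\qquad\text{and}\qquad\partial_\infty Y=\De\backslash\partial\bX .\]

Fix an action representing an element of $\A(G)$. Its group of lifts to $X$ is identified with $\De$ through its conjugation action on $\Ga$. Let $X'$ be the resulting $\De$-space, $S'$ its singular set, and $W'=\De\backslash(X'-S')$. Two actions are equal in $\A(G)$ exactly when their spaces $X'$ are $\De$-homeomorphic. In the proofs of this section we may replace $\Ga$ by a small subgroup normal in $\De$.

\begin{ingr}\label{sing}
There is a $\De$-bijection $S\to S'$, $x\mapsto x'$.
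\end{ingr}

\begin{proof}
We argue as in \cite[\S2]{CDK2}. By Proposition \ref{smith}(3), every subgroup of prime order fixes exactly one point of $X'$. For $x\in S$, the group $\De_x$ acts freely and linearly on a sphere. It has a normal subgroup of prime order: $\{\pm1\}$ if its order is even, and a subgroup of a normal cyclic subgroup otherwise, as it is then metacyclic. The fixed point $x'$ of this subgroup is fixed by $\De_x$. So it is the only fixed point of each nontrivial element of $\De_x$. The groups $\De_x$ are pairwise distinct and are exactly the nontrivial maximal finite subgroups of $\De$. The claim follows.
\end{proof}

An end is \emph{tame} if its fundamental group is stable and it has arbitrarily small finitely dominated neighborhoods.

\begin{ingr}\label{ends}
The manifold $W'$ has finitely many ends, all tame. There are $k$ singular ends, with fundamental groups $\De_i$; we call the others cusps. If $r\le2$, then:
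\begin{enumerate}[{\rm(1)}]
\item each component $B$ of $\partial_\infty Y$ is aspherical;
\item the cusps correspond to these components, and their fundamental groups are isomorphic to the groups $\pi_1B$, compatibly with the maps to $\De$;
\item every equivariant self homotopy equivalence of $\partial\bX$ is equivariantly homotopic to the identity.
\end{enumerate}
\end{ingr}

\begin{proof}
By Ingredient \ref{sing}, a finite regular cover of $W'$ is the complement of a finite set in $M$, which is the interior of a compact manifold. Stability of the fundamental group passes to the quotient. So does finite domination of closed manifold neighborhoods of the ends, by Wall's criterion: they are finite dimensional, and finite presentation and finite type of the chain complex can be tested on a subgroup of finite index.

Part (1) holds because $\dim T\le1$. For (2) and (3), note that the stabilizer $\Ga_\sigma$ of a closed simplex $\sigma$ of $T$ fixes no point outside $\sigma$. This is clear in real rank one. In the arithmetic case, $\Ga_\sigma$ contains a Zariski dense subgroup of the unipotent radical belonging to each chamber containing $\sigma$, and such a radical fixes only the faces of its chamber.

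Let $r=1$. The components of the preimage in $X$ of a collar of infinity in $M$ correspond to the points $\sigma$ of $T$. Each is determined by its stabilizer $\Ga_\sigma$. So both actions of $\De$ permute the germs at infinity of these components in the same way, which gives (2). An equivariant self-map of $\partial\bX$ preserves each component, and the components are contractible. This gives (3).

Let $r=2$. Then $T$ is a generalized $m$-gon for some $m\ge3$; let $\widetilde T$ be its universal covering tree. The group $\Pi=\pi_1(\partial_\infty Y)$ is the group of lifts of $\De$ to $\widetilde T$. Let $\Pi_\Ga=\pi_1(\partial\bM)$ be the preimage of $\Ga$. We claim that \emph{for every section $s:\Ga_\sigma\to\Pi_\Ga$ of the projection, the fixed set of $s(\Ga_\sigma)$ in $\widetilde T$ is exactly one lift of $\sigma$.}

Let $U$ be the unipotent radical belonging to $\sigma$, so that $\dim U\ge2$. The first and last edges of a reduced path of $m+1$ edges in $T$ are opposite chambers, and no nontrivial unipotent element fixes two opposite chambers. So no nontrivial element of $s(\Ga_U)$ fixes a segment of $m+1$ edges in $\widetilde T$.

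A finitely generated nilpotent group acting on a tree either fixes a point or translates along a line \cite[I.6.5]{Se}. In the second case a nontrivial element of $s(\Ga_U)$ would fix the line pointwise, since $\Ga_U$ is not cyclic. Hence the fixed set of $s(\Ga_U)$ is a nonempty bounded subtree. Its center is fixed by $s(\Ga_\sigma)$, which normalizes $s(\Ga_U)$. So the fixed set of $s(\Ga_\sigma)$ is nonempty and connected, and it projects into $\sigma$. The claim follows.

Conversely, the stabilizer in $\Pi_\Ga$ of a lift of $\sigma$ is the image of such a section. Thus the simplices of $\widetilde T$ correspond to the sections over the groups $\Ga_\sigma$, and incidence corresponds to restriction. The covering $\widetilde T\to T$ is therefore determined by the homomorphism $\Pi_\Ga\to\Ga$.

The fundamental group $\Pi'$ of the cusp of $W'$ maps onto $\De$, and the preimage of $\Ga$ is $\Pi_\Ga$. By conjugating sections, $\Pi'$ acts on $\widetilde T$, covering the action of $\De$ on $T$ and extending that of $\Pi_\Ga$. This defines a homomorphism $\Pi'\to\Pi$ which is the identity on the kernel $\pi_1T$ and on the quotient $\De$. This proves (2). In the same way, an automorphism of $\Pi$ over $\De$ induces a deck transformation of $\widetilde T$, and equals conjugation by it. With (1), this gives (3).
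\end{proof}

By the \emph{Farrell--Jones conjecture} we mean the $K$- and $L$-theoretic conjectures with coefficients and finite wreath products. For a torsion free group it implies that $\Wh$ and $\widetilde K_0$ vanish. It also implies \emph{Borel rigidity} (see \cite{FJ}, \cite{BL}): a homotopy equivalence of compact aspherical manifolds of dimension at least five with this fundamental group, which is a homeomorphism on the boundary, is homotopic rel boundary to a homeomorphism. Below, $\Wh_1=\Wh$, $\Wh_0=\widetilde K_0$, and $\Wh_j=K_j$ for $j<0$. All $L$-theory is twisted by the orientation character $w$.

\begin{ingr}\label{algebra}
The Farrell--Jones conjecture holds for $\De$ and its subgroups. If $r\le2$, it holds for $\pi_1B$ and $\pi_1B\times\Z$, for every component $B$ of $\partial_\infty Y$. Moreover, the inclusions induce isomorphisms
\begin{equation}\label{wh}
\bigoplus_i\Wh_j(\De_i)\cong\Wh_j(\De)\qquad(j\le1),
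\end{equation}
and
\begin{equation}\label{unil}
\mathcal U:=H^\De_{n+1}(\bX\to\mathrm{pt};\mathbf L^{-\infty})\cong\bigoplus\UNil_{n+(-1)^n}(\Z;\Z,\Z),
\end{equation}
with one summand for each conjugacy class of maximal infinite dihedral subgroups. The group $\mathcal U$ is an infinite torsion group if $n\equiv2,3\pmod4$ and $\De$ contains an involution. Otherwise it is zero.
\end{ingr}

\begin{proof}
The conjecture holds for lattices in virtually connected Lie groups \cite{KLR}, and it passes to subgroups and finite products. This covers everything except the group $\Pi$ for $r=2$. By the inheritance property for the homomorphism $\Pi\to\De$, it suffices to treat the preimages of cyclic subgroups. These act on $\widetilde T$ with cyclic stabilizers, and the conjecture holds for fundamental groups of graphs of abelian groups \cite{GMR}.

The isomorphisms \eqref{wh} and \eqref{unil} are the algebraic part of \cite[\S\S5--6]{CDK2}. They use the Farrell--Jones conjecture, the value $w=(-1)^n$ on involutions, and two properties of the virtually torsion free group $\De$. The first is that nontrivial finite subgroups have finite normalizers, which we have seen. The second is that each infinite dihedral subgroup lies in a unique maximal one. Here involutions are geodesic symmetries, and the fixed points of those in an infinite dihedral subgroup lie on one line. The stabilizer of this line in $\De$ acts on it faithfully and discretely, so it is the required maximal subgroup.

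An involution and any distinct conjugate generate an infinite dihedral group. So the sum in \eqref{unil} is nonempty exactly when $\De$ contains an involution. Finally, $\UNil_j(\Z;\Z,\Z)$ is zero for $j\equiv0,1$ and is an infinite torsion group for $j\equiv2,3\pmod 4$; see \cite[\S1]{CDK2}.
\end{proof}

\begin{ingr}\label{homotopy}
Let $r\le2$ and $n\ge4$. There is a proper map $f:W'\to\operatorname{int}Y$ which induces the identity on $\De$, is a homotopy equivalence, and realizes the identifications of ends and of their fundamental groups in Ingredient \ref{ends}. Its lift has local degree $\pm1$ at each point of $S'$. The Siebenmann obstructions of all ends of $W'$ vanish.
\end{ingr}

\begin{proof}
Write $W'$ as the union of a compact connected submanifold $Y_1$, carrying the fundamental group, and disjoint connected closed neighborhoods of the ends, each with connected boundary. If such a neighborhood $V$ is small enough, stability shows that $\pi_1V\to\De$ factors through a retraction onto the fundamental group of the end. This retraction is induced by a map from $V$ to the corresponding component of $\partial Y$. For a cusp this follows from asphericity. For a singular end it holds because $V$ has the homotopy type of an $(n-1)$-complex.

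Lift these maps to equivariant maps into $\widetilde Y\simeq\bigvee_SS^{n-1}$. By Proposition \ref{smith}(1), $X$ and $X'$ have the same orientation character. So the only obstruction to extending the maps over $Y_1$ lies in
\[H^n(Y_1,\partial Y_1;\pi_{n-1}\widetilde Y)\cong H_0(\De;\Z[S])=\Z^k.\]
On the $i$th singular neighborhood $V$, we may change the map by any difference class in $H^{n-1}(V;\Z^w)$. This group maps onto $H^{n-1}(\partial V;\Z^w)=\Z$, because $H^n(V,\partial V;\Z^w)$ is the zeroth locally finite homology of $V$, which vanishes. A generator changes the obstruction by the $i$th basis vector. So we can make the obstruction zero and extend. Pushing along a collar of $\partial Y$ gives a proper map $f$.

Its lift extends to a $\De$-map $X'\to X$ for which the preimage of each $x\in S$ is $\{x'\}$. The induced proper self-map of $M$ has degree $\pm1$. Indeed, for $r=0$ it is a homotopy equivalence, and for $r=1,2$ it induces a homotopy equivalence on the aspherical cross sections of the ends. Hence each local degree is $\pm1$. So $X'-S'\to X-S$ is a homology equivalence of simply connected spaces, and $f$ is a homotopy equivalence.

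In particular $W'$ has finite homotopy type. By the sum theorem \cite{Si1}, the images in $\widetilde K_0(\Z\De)$ of the end obstructions add up to zero. Those of the cusps vanish by Ingredient \ref{algebra}. The others then vanish by \eqref{wh}.
\end{proof}

The last ingredient is Siebenmann's periodicity theorem, in the form given in \cite[Chapter 17]{HR}.

\begin{ingr}\label{periodic}
A tame end of a manifold without boundary, of dimension at least five, has an open neighborhood $\overline V$ which is an infinite cyclic cover of a closed manifold $V$. It can be chosen so that $\overline V$ has the homotopy type of the end (the space of proper rays tending to it), and $V\simeq\overline V\times S^1$ compatibly with the covering.
\end{ingr}

\section{Proof of Theorem \ref{main}}

We first deduce Theorems \ref{main} and \ref{dich} from Theorem \ref{actions}. By Corollary \ref{borel}, the finite subgroups of $\Homeo(M)$ have bounded order. So each lies in a maximal one, and a maximal one has boundedly many subgroups. The same corollary shows that the finite union $\coprod_G\A(G)$ maps onto the set of conjugacy classes of finite subgroups. The fibers are finite, since $\Out(\Ga)$ is finite.

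Hence $\nu(M)=\max_G|\A(G)|$ whenever either side is infinite. If every $\A(G)$ is a point, then every finite subgroup is conjugate into $\Isom(M)$. This gives both theorems. For $\Homeo^+(M)$, Proposition \ref{smith}(1) allows us to argue in the same way with the subgroups $G\le\Isom^+(M)$.

We now prove Theorem \ref{actions}. Step I applies whenever Ingredient \ref{wild} does. Steps II--IV assume $n\ge5$.

\medskip\noindent{\bf Step I: part (1).}
Among the nonisolated points of $S(G)$, choose one whose stabilizer $J$ is minimal. In a linear chart at this point no singular point is isolated, so all singular points have stabilizer $J$. Thus Ingredient \ref{wild} applies. Insert the action it provides in this chart, and equivariantly in its disjoint translates. The new action of $G$ agrees with the old one outside finitely many balls, so it defines an element of $\A(G)$. Its wild set consists of $[G:J]$ copies of $K$.

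Fix a countable compact set $Z\subset\R$ having points of every finite Cantor--Bendixson rank. Let $\Omega$ be a set of nonnegative integers containing $0$. Replace the points of $Z$ whose rank lies in $\Omega$ by closed intervals of summable lengths. The resulting compact set $K_\Omega\subset\R$ is the closure of its interior. From any finite disjoint union of copies of $K_\Omega$ we recover $\Omega$, as the set of ranks of the nondegenerate components in the space of components. So we get $2^{\aleph_0}$ inequivalent actions. There are no more, since $\Homeo(M)$ has this cardinality.

\medskip\noindent{\bf Step II: part (2).}
By Ingredient \ref{sing}, the $\De$-space $X'$ is recovered from $W'$ and the isomorphism $\pi_1W'\cong\De$ by filling in the singular ends. So it suffices to count the manifolds $W'$.

Apply Ingredients \ref{ends} and \ref{periodic}, and cut each closed manifold $V$ along a bicollared hypersurface dual to its cyclic cover. Then $W'$ is a compact manifold with finitely many periodic chains of compact manifolds attached. It is specified by finitely many compact manifolds and finitely many isotopy classes of gluing homeomorphisms between closed manifolds. There are countably many of the former \cite{CK}, and countably many of the latter by local contractibility of homeomorphism groups \cite{EK}.

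\medskip\noindent{\bf Step III: uniqueness in part (3).}
Let $r\le2$. The homotopy type of a cusp of $W'$ is finitely covered by a component of $\partial\bM$, so it is aspherical. By Ingredient \ref{ends}, the manifold $V$ of Ingredient \ref{periodic} is homotopy equivalent to $B\times S^1$. By Borel rigidity this equivalence is homotopic to a homeomorphism. Hence the cusp has a neighborhood $B\times\R$.

The singular ends are collared by Ingredient \ref{homotopy} and the end theorem (\cite{Si1}, and \cite{FQ} for $n=5$, where the fundamental groups are finite). So $W'$ is the interior of a compact manifold $Y'$. After a proper homotopy, $f$ extends to a homotopy equivalence of triads
\[(Y';\partial_0Y',\partial_\infty Y')\longrightarrow(Y;\partial_0Y,\partial_\infty Y)\]
which is a homeomorphism on $\partial_\infty Y'$.

Let $\mathcal S$ be the set of such equivalences, up to $h$-cobordism rel $\partial_\infty Y$. It lies in the surgery exact sequence of abelian groups
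\[\cdots\to L^h_{n+1}(Y,\partial_0Y)\to\mathcal S\to H_n(Y,\partial_0Y;\mathbf L\langle1\rangle)\to L^h_n(Y,\partial_0Y).\]
For $n=5$ this uses four-dimensional surgery only on $\partial_0Y$, where the fundamental groups are finite; compare \cite[\S4]{CDK2}.

By \eqref{wh} and the Rothenberg sequences, the decoration $h$ on these relative $L$-groups may be replaced by $-\infty$. They are then the groups $H^\De_*(S\to\mathrm{pt};\mathbf L^{-\infty})$. By excision, $H_*(Y,\partial_0Y;\mathbf L)=H^\De_*(\bX,S;\mathbf L^{-\infty})$. The exact sequence of $S\to\bX\to\mathrm{pt}$ therefore identifies the periodic version of $\mathcal S$ with $\mathcal U$. Since $\dim Y=n$, comparing $\mathbf L\langle1\rangle$ with $\mathbf L$ gives an exact sequence
\[0\to\mathcal S\to\mathcal U\to H_n(Y,\partial_0Y;\Z^w).\]
The last group is torsion free and $\mathcal U$ is torsion. Hence $\mathcal S\cong\mathcal U$.

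An involution of $G$ has a fixed point exactly when it lifts to an involution of $\De$. So $\mathcal S=0$ in the cases where uniqueness is asserted, and $Y'$ is $h$-cobordant to $Y$. Deleting the side boundary gives a proper $h$-cobordism between the interiors. Its proper Whitehead group vanishes by \eqref{wh}, since the cusp groups have trivial $\Wh$ and $\widetilde K_0$. So it is a product \cite{Si2}. The resulting homeomorphism $W'\to\operatorname{int}Y$ induces the identity on $\De$. It lifts, and extends over the singular points, to a $\De$-homeomorphism $X'\to X$.

\medskip\noindent{\bf Step IV: infinitude in part (3).}
Now $n\ge6$ and $\mathcal S$ is infinite. Given $Y'\to Y$ in $\mathcal S$, pass to the cover with fundamental group $\Ga$, and cone off the boundary spheres lying over $\partial_0Y'$. We get a compact $G$-manifold with a homotopy equivalence to $\bM$ which is a homeomorphism on the boundary. By Borel rigidity this is homotopic to a homeomorphism. So each representative of an element of $\mathcal S$ gives an element of $\A(G)$. We show that only finitely many elements of $\mathcal S$ can give the same one.

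The forgetful map from $\mathcal S$ to the structure set $\mathcal S^h(Y,\partial Y)$ of the pair is injective, by Borel rigidity for $\partial_\infty Y\times[0,1]$. If $Y'$ and $Y''$ give the same action, their interiors are homeomorphic compatibly with $\De$. Then they are $h$-cobordant as pairs. So their classes in $\mathcal S^h(Y,\partial Y)$ differ by a self homotopy equivalence of $(Y,\partial Y)$ which is covered by a $\De$-map.

There are finitely many such equivalences up to homotopy. On $\partial\bX$ the covering map is unique up to equivariant homotopy, by Ingredient \ref{ends}(3). On each boundary sphere it is determined by its degree $\pm1$. Once the boundary values are fixed, the obstructions to a homotopy lie in
\[H^{n-1}(Y,\partial Y;\pi_{n-1}\widetilde Y)\cong\bigoplus_iH_1(\De_i;\Z),\qquad H^n(Y,\partial Y;\pi_n\widetilde Y)\cong(\Z/2)^k.\]
Both groups are finite. Hence $\A(G)$ is infinite. \qed

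\section{The case of $\dim M=4$}

Part (1) of Theorem \ref{actions} has been proved above for $n=4$, and part (3) does not apply. For part (2), note that $r\le1$. The fundamental group of each end of $W'$ is finite or virtually polycyclic, and its Siebenmann obstruction vanishes by Ingredient \ref{homotopy}.

We use the following results of Freedman and Quinn \cite[\S11.9]{FQ} in place of Ingredient \ref{periodic}. A tame end of a $4$-manifold, with virtually polycyclic fundamental group $\pi$ and vanishing obstruction, has a neighborhood which is a \emph{weak collar}. A weak collar is determined, up to homeomorphism rel boundary, by its boundary $N$, a closed $3$-manifold, together with the epimorphism $\pi_1N\to\pi$.

So only countably many weak collars occur. The manifold $W'$ is obtained by attaching finitely many of them to a compact manifold, and we conclude as in Step II of \S4. \qed

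\section{The case of $\dim M=3$}

We first complete the construction of wild actions, and with it part (1) of Theorem \ref{actions}.

\begin{proof}[Proof of Ingredient \ref{wild} for $n=3$]
A \emph{crumpled cube} is the closure of a complementary domain of a $2$-sphere in $S^3$. Let $C$ be the wild crumpled cube bounded by Alexander's horned sphere. It is a manifold with boundary away from a Cantor set $Z\subset\partial C$. Every neighborhood of a point of $Z$ contains a pair of loops which do not commute in $\pi_1(\operatorname{int}C)$. By Eaton's work \cite{Ea}, $C$ is \emph{universal}: gluing it to any crumpled cube, by any homeomorphism of boundaries, gives $S^3$. So replacing any embedded $3$-cell in $\R^3$ by $C$ gives $\R^3$ again.

Choose narrow sectors $E_1,E_2,\dots$ in the plane $E$ such that, away from $0$, all their $J$-translates are disjoint from each other and from $\Phi_E$. Choose a dense sequence $(t_j)$ in $O$. We will choose tetrahedra $D_j\subset E_j\times\R$, with diameters tending to zero, such that $D_j$ meets the axis in an edge $I_j$ with $t_j\in I_j\subset O$.

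Put $Q_0=\R^3$. Obtain $Q_j$ from $Q_{j-1}$ by replacing the translates of $D_j$ equivariantly by copies of $C$, using a homeomorphism $\partial C\to\partial D_j$ which takes $Z$ into $I_j$. Replacing them one at a time, we see that $Q_j\cong\R^3$. Extend the gluing map to a map $C\to D_j$ taking interior to interior. This gives equivariant maps $Q_j\to Q_{j-1}$; let $Q$ be their inverse limit.

At stage $j$, first choose a tame ball about $t_j$ in $Q_{j-1}$, and then choose $D_j$ so that its translates lie inside this ball. By the Schoenflies theorem, $Q_j\to Q_{j-1}$ agrees outside the ball with a homeomorphism. The ball can be as small as we like in terms of all earlier choices. By Brown's approximation theorem for inverse limits \cite{Bn}, we can therefore arrange that these homeomorphisms converge to a homeomorphism $Q\to\R^3$ which is the identity outside a bounded set.

The action on $Q$ is free off $\Phi$ and unchanged near $\Phi-(0\times K)$. As $\partial D_j-I_j\cong\R^2$, Tietze's theorem gives a retraction of $Q-\Phi$ onto the $j$th copy of $C-I_j$. The fundamental group of the latter is $\pi_1(\operatorname{int}C)$. By the test of \S3, the points of $Z$ in $I_j$ are wild. These points are dense in $0\times K$, so the wild set is $0\times K$.
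\end{proof}

It remains to show that $\A(G)$ is a point when $S(G)$ is finite. Here $M$ is hyperbolic. Passing to a small subgroup of $\Ga$, we may assume that $M$ is orientable.

By Ingredient \ref{sing}, the singular points of the given action are isolated fixed points of involutions. The projective plane theorem \cite{Ep}, applied to the quotient of a punctured neighborhood, gives arbitrarily small invariant balls about such a point. The free involution on the shell between two of them is a product \cite{Li}. So the action is locally linear, and hence smoothable. The cusps of $W'$ are finitely covered by collared ends, so they are collared by Tucker's criterion \cite{Tu}. Thus the action extends smoothly to a compactification of $M$ by tori, and it is free on these tori.

The stabilizer of a boundary torus preserves a flat metric, and acts on its first homology trivially or through a single reflection. So there is a $G$-invariant system of slopes $\mu$. It is invariant for the isometric action too, since the two actions agree in $\Out(\Ga)$. Both actions extend smoothly over the orbifold Dehn filling along these slopes with cone angle $2\pi/m$. For large $m$ the filled orbifold is hyperbolic, by Thurston's theorem. (If $M$ is closed, no filling is made.)

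We obtain two smooth actions of $\De/\langle\!\langle\mu^m\rangle\!\rangle$ on the universal cover of this orbifold. Every smooth finite group action on a closed hyperbolic $3$-manifold is conjugate to an isometric one \cite[Theorem H]{DL}. Applying this to a finite characteristic manifold cover of the orbifold, we see that each of our two actions preserves a hyperbolic metric. By Mostow rigidity they are conjugate.

The conjugacy descends to the orbifold and preserves its singular locus, which consists of the cores of the filling. So it restricts to a homeomorphism $h$ of $M$ conjugating the given action to the isometric one. The class of $h$ in $\Out(\Ga)=\Isom(M)$ centralizes $G$. Composing with the inverse of this isometry makes $h$ homotopic to the identity. This completes the proof of Theorem \ref{actions}. \qed

\section{The case of rational rank at least three}

We prove Theorem \ref{high}. Now $n\ge6$ and $\partial\bX$ is simply connected. We use Wall's $\pi$-$\pi$ theorem \cite[Theorem 3.3]{W}. For a compact manifold of dimension at least six whose boundary is connected and has the same fundamental group, it implies that simple structures on the pair correspond bijectively to normal invariants. This holds both smoothly and topologically.

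\begin{proof}[Proof of Theorem \ref{high}(1)]
Let $\g$ be the $\Q$-simple Lie algebra defining the arithmetic structure. The commensurator of $\Ga$ in $\Isom(X)$ is $\Aut(\g)$. We may assume that $\Ga$ is small. Let $\g_\Z\subset\g$ be a $\Ga$-invariant lattice, and let $\Ga(p)$ be the kernel of the action on $\g_\Z/p\g_\Z$.

\medskip\noindent{\bf Step I.}
\emph{For every large prime $p$ there is a homomorphism $\phi:\Ga(p)\to\Z/p$ whose Bockstein $x\in H^2(\Ga(p);\Z)$ satisfies $x^2\ne0$ on some unipotent subgroup $\mathcal H$.}

By \cite[Th\'eor\`eme 7.2]{BT}, $\g$ contains a split simple subalgebra of rank $r\ge3$, and hence a copy of $\mathfrak{sl}_4$ or $\mathfrak{sp}_6$. So it contains a five-dimensional Heisenberg algebra of nilpotent elements, with a basis $u_1,v_1,u_2,v_2,z$ whose only nonzero brackets are $[u_i,v_i]=z$. After rescaling, the exponentials of these five elements lie in $\Ga$.

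For large $p$ their $p$th powers lie in $\Ga(p)$. Let $\mathcal H$ be the group that these powers generate. The element $c=\exp(p\ad z)$ is not $1$ modulo $p^2$. Since $1+pA\mapsto A\bmod p$ is a homomorphism on $\Ga(p)$, there is a $\phi$ with $\phi(c)\neq0$.

The group $\mathcal H$ is a central extension of $\Z^4$ by $\langle c\rangle$ with Euler class $p\omega$, where $\omega$ is the standard symplectic class. By the Gysin sequence, the torsion subgroups of $H^2(\mathcal H;\Z)$ and $H^4(\mathcal H;\Z)$ have order $p$. They are generated by $\omega$ and by the volume class $\omega^2/2$ of $\Z^4$. As $c$ is torsion in $H_1(\mathcal H)$, the restriction $\phi|_{\mathcal H}$ does not lift to $\Z$. So $x|_{\mathcal H}$ is a nonzero multiple of $\omega$, and its square is nonzero for odd $p$. We fix such a $p>3$.

\medskip\noindent{\bf Step II.}
\emph{For every large prime $\ell$, the group $\Aut(\g\otimes\Q_\ell)$ has arbitrarily small open pro-$\ell$ subgroups $K$ with torsion free normalizer.}

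Let $\kappa$ be the Killing form. There is an orthogonal basis $(e_i)$ of $\g$ such that $\kappa([e_i,e_j],e_k)\ne0$ for all distinct $i,j,k$. Indeed, for any one triple this can be achieved by permuting an orthogonal basis. Composing with the Gram--Schmidt process, we get finitely many nonzero rational functions on the space of all bases, and some rational point avoids their zeros and poles.

Let $\ell\ne p$ be an odd prime at which these numbers and the numbers $\kappa(e_i,e_i)$ are units. Put $\Lambda=\bigoplus_i\ell^i\Z_\ell e_i$. Suppose that an automorphism with matrix $(a_{ij})$ preserves $\Lambda$. Then $a_{ij}\in\ell^{i-j}\Z_\ell$. Its inverse is its adjoint and also preserves $\Lambda$, so $a_{ij}\in\ell^{|i-j|}\Z_\ell$.

Thus the matrix is integral, and modulo $\ell$ it is diagonal with entries $\epsilon_i=\pm1$. As it preserves the bracket and $\kappa$, we have $\epsilon_i\epsilon_j\epsilon_k=1$ for all distinct $i,j,k$. Hence all $\epsilon_i=1$. So the stabilizer of $\Lambda$ is trivial modulo $\ell$, and is therefore torsion free. For large $s$, the set $K=\exp(\ad\ell^s\Lambda)$ is an open pro-$\ell$ subgroup, and its normalizer is this stabilizer.

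\medskip\noindent{\bf Step III.}
By strong approximation, the $\ell$-adic closure of $\Ga(p)$ is open. Choose $K$ inside it, and put
\[\De=\Ga(p)\cap K,\qquad\Ga_1=\De\cap\ker\phi,\qquad M_1=\Ga_1\backslash X.\]
The closure of the unipotent group $\mathcal H$ is pro-$\ell$, so $\mathcal H\cap K$ has index prime to $p$ in $\mathcal H$. Hence $x^2\neq0$ in $H^4(\De;\Z)$, and in particular $\De/\Ga_1=\Z/p$.

The group $\De$ is dense in $K$. So is $\Ga_1$, because $K$ has no quotient of order $p$. Therefore $N(\Ga_1)\subset\Aut(\g)$ normalizes $K$ and is torsion free. This says that $\Isom(M_1)$ acts freely.

\medskip\noindent{\bf Step IV.}
Let $N=\De\backslash\bX$, with its corners rounded, and let $\chi$ be the standard character of $\Z/p$. The unit spheres of $(p-1)\chi$ and $(p-1)\chi^2$ are equivariantly homotopy equivalent, because squaring the coordinates has degree $2^{p-1}\equiv1\pmod p$. Pulling back an equivalence by $\phi$ gives a smooth normal invariant of $N$. It becomes trivial on $\bM_1$, and its underlying virtual bundle has first Pontryagin class $\pm3x^2$.

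By the $\pi$-$\pi$ theorem it is realized by a simple homotopy equivalence of pairs $f:N'\to N$, whose lift to the $p$-fold covers is homotopic to a diffeomorphism. The deck group of the cover of $N'$ thus acts smoothly and freely on $M_1$.

Suppose this action were topologically conjugate to an isometric one. Then $\operatorname{int}N'$ would be homeomorphic to a locally symmetric manifold of finite volume. By strong rigidity, $f$ would be homotopic on the interiors to a homeomorphism. The class $p_1$ with coefficients in $\Z[\frac12]$ is a topological invariant, since $\mathrm{Top}/\mathrm O$ is $6$-connected after inverting $2$ \cite{KS}. But $p_1(N')-f^*p_1(N)=\pm3f^*x^2$ has order $p$. This contradiction shows that $\nu(M_1)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}(2)]
Form $Y$ as in \S3 for $G=\langle g\rangle$. One component $\Sigma$ of $\partial_0Y$ is a lens space with fundamental group $\Z/m$, and the hypotheses force $n$ to be even. For $\theta\in L^s_n(\Z[\Z/m])$, Wall realization gives a normal cobordism from $\Sigma$ to a fake lens space $\Sigma_\theta$. Their $\rho$-invariants differ by the multisignature of $\theta$, taken modulo the regular representation. If $m>2$ or $4\mid n$, this takes infinitely many values \cite[\S\S13A, 14D, 14E]{W}.

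Attach this cobordism to $Y$ along $\Sigma$. We get a normal map to $Y$ which is a simple homotopy equivalence over $\partial_0Y$. Since $\pi_1(\partial_\infty Y)=\pi_1Y$, the $\pi$-$\pi$ theorem makes it normally cobordant, rel $\partial_0Y$, to a simple homotopy equivalence of triads $Y_\theta\to Y$.

Pass to the cover with fundamental group $\Ga$, and cone off the boundary spheres. This gives a $G$-manifold $\bM_\theta$ with a simple homotopy equivalence of pairs to $\bM$. The equivalence is normally cobordant to a map which is a homeomorphism over the complement of finitely many balls. So its normal invariant factors through a map from $\bM$ to a wedge of $n$-spheres. That map is null homotopic, because $\bM$ has the homotopy type of an $(n-1)$-complex. By the $\pi$-$\pi$ theorem again, $\bM_\theta\to\bM$ is homotopic to a homeomorphism, and we obtain an element of $\A(G)$.

The free part of its orbit space has an end $\Sigma_\theta\times[0,\infty)$. A collared end determines its cross section up to $h$-cobordism, and so determines its $\rho$-invariant up to sign and automorphisms of $\Z/m$. Each orbit space has finitely many ends. Hence infinitely many of these actions are pairwise nonconjugate.

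For the last assertion, a group of order greater than two which acts freely and linearly on a sphere has an element of order greater than two. So some $\A(G)$ is infinite, and $\nu(M)=\aleph_0$ by Theorem \ref{dich}.
\end{proof}

\section{Topological rigidity}

Let $\De$ be an irreducible lattice in $\Isom(X)$, possibly with torsion. Call an action of $\De$ on $X$ by homeomorphisms \emph{virtually standard} if its restriction to some subgroup of finite index is conjugate to the isometric action. For uniform lattices with $n\neq4$, every properly discontinuous action is virtually standard (see \cite[\S3]{CLW}). So the following extends \cite[Theorem 1.8]{CLW}.

\begin{cor}
If a nontrivial element of $\De$ has a fixed set of positive dimension in $X$, there are $2^{\aleph_0}$ conjugacy classes of virtually standard actions. Otherwise there are at most countably many. In the latter case suppose also that $r\le2$ and $n\ne4$. Then there are infinitely many if $n\ge6$, $n\equiv2,3\pmod4$ and $\De$ contains an involution, and there is exactly one otherwise.
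\end{cor}

\begin{proof}
Choose a descending cofinal sequence of torsion free normal subgroups $\Ga_j$ of finite index in $\De$. The set of conjugacy classes in question is the increasing union of the sets $\A(\De/\Ga_j)$ for the manifolds $\Ga_j\backslash X$. Now apply Theorem \ref{actions}.
\end{proof}

\end{document}
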